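\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\def\div{{\rm div}\,}
\def\ve{\varepsilon}

\begin{document}

\title{\bf Local existence of MHD contact discontinuities\\ by smoothing the density jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Morando, Trakhinin and Trebeschi on the local-in-time existence and uniqueness of 2D contact discontinuities in ideal compressible magnetohydrodynamics (MHD). The solution is obtained as a limit of smooth inviscid flows in which the density jump is spread over a thin layer. These flows come from the classical theorem on the Cauchy problem for symmetric hyperbolic systems. A single $L^2$ estimate, which involves no integral over the interface, yields both a common lifespan for them and the uniqueness of the limit. The proof uses no Nash-Moser iteration, no viscous approximation and no theory of boundary value problems. As in the work of Wang and Xin, the Rayleigh-Taylor sign condition is not needed.
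\end{abstract}

\section{Introduction}
\label{s1}

\subsection{The free boundary problem}

Planar flows of an ideal compressible plasma in $D=\mathbb{R}\times\mathbb{T}$ are governed by the symmetric hyperbolic system
\begin{equation}
\left\{
\begin{array}{ll}
\displaystyle \frac{1}{\gamma p}\,\frac{{\rm d}p}{{\rm d}t}+\div v=0, &
\displaystyle \quad\rho\,\frac{{\rm d}v}{{\rm d}t}+\nabla q-(H\cdot\nabla)H=0,\\[10pt]
\displaystyle \frac{{\rm d}H}{{\rm d}t}+H\,\div v-(H\cdot\nabla)v=0, &
\displaystyle \quad\frac{{\rm d}S}{{\rm d}t}=0
\end{array}\right.
\label{mhd}
\end{equation}
for $U=(p,v,H,S)$. Here $p$ is the pressure, $v\in\mathbb{R}^2$ the velocity, $H\in\mathbb{R}^2$ the magnetic field, $S$ the entropy, $q=p+\frac12|H|^2$ and ${\rm d}/{\rm d}t=\partial_t+v\cdot\nabla$. The density is $\rho=Ap^{1/\gamma}e^{-S/\gamma}$, with $A>0$ and $\gamma>1$.

A {\it contact discontinuity} is a solution of \eqref{mhd} on the two sides of a curve $\Gamma(t)=\{x_1=\varphi(t,x_2)\}$ which moves with the plasma and is transversal to $H$. The functions $p$, $v$, $H$ are continuous across $\Gamma(t)$, while $S$ and $\rho$ may jump.

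\subsection{The problem in a fixed domain}

We adopt the formulation of \cite{MTT}. Let $\Omega=\{x_1>0,\ x_2\in\mathbb{T}\}$, and fix $\chi\in C_0^\infty(\mathbb{R})$ with $\chi=1$ on $[-1,1]$ and $|\chi'|<1/2$. For $x\in\Omega$ put
\[
\Phi^\pm(t,x)=\pm x_1+\chi(\pm x_1)\varphi(t,x_2),\qquad U^\pm(t,x)=U(t,\Phi^\pm(t,x),x_2).
\]
Writing $\mathbb{L}(U^\pm,\Phi^\pm)=0$ for system \eqref{mhd} in these variables, we arrive at the problem
\begin{align}
&\mathbb{L}(U^+,\Phi^+)=0,\quad \mathbb{L}(U^-,\Phi^-)=0 &&\mbox{in } [0,T]\times\Omega,\label{P1}\\
&[p]=0,\quad [v]=0,\quad [H_\tau]=0,\quad \partial_t\varphi=v_N^+ &&\mbox{on } [0,T]\times\partial\Omega,\label{P2}\\
&U^\pm|_{t=0}=U_0^\pm,\quad \varphi|_{t=0}=\varphi_0.\label{P3}
\end{align}
Here $[h]=(h^+-h^-)|_{x_1=0}$, $v_N=v_1-v_2\partial_2\varphi$, $H_N=H_1-H_2\partial_2\varphi$ and $H_\tau=H_1\partial_2\varphi+H_2$. The inequalities
\begin{equation}
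\inf p^\pm>0,\qquad \inf\,(\pm\partial_1\Phi^\pm)>0
\label{adm}
\end{equation}
give a meaning to \eqref{P1} and are part of the notion of a solution. The states at infinity are the constants $\bar U^\pm=(\bar p,0,0,\bar S^\pm)$, with $\bar p>0$.

\subsection{Main result and discussion}

\begin{theorem}
\label{t1}
Let $m\geq 6$ be an integer, $U_0^\pm-\bar U^\pm\in H^{m+17/2}(\Omega)$ and $\varphi_0\in H^{m+17/2}(\partial\Omega)$. Assume that these data satisfy \eqref{adm} and
\begin{equation}
[H_N]=0,\qquad |H_N^\pm|\geq\kappa>0\qquad\mbox{on }\partial\Omega,
\label{trans}
\end{equation}
and that they are compatible up to order $m+8$ (Definition \ref{d1}). Then, for some $T>0$, problem \eqref{P1}--\eqref{P3} has one and only one solution with
\[
U^\pm-\bar U^\pm\in H^m([0,T]\times\Omega),\qquad \varphi\in H^m([0,T]\times\partial\Omega).
\]
\end{theorem}

This contains Theorem 1.1 of Morando, Trakhinin and Trebeschi \cite{MTT}, where \eqref{adm} is ensured by $p_0^\pm>3\bar p/4$ and $|\varphi_0|\leq 1/2$. They also assume the Rayleigh-Taylor sign condition and the constraint $\div H=0$ at $t=0$. We use neither. If the constraint holds initially, it persists by \eqref{Hb} below.

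The proof in \cite{MTT} rests on the linear theory of \cite{MTT0}, a tame estimate and a Nash-Moser iteration. The same strategy is used in \cite{TW} for interfaces with surface tension. The work closest to ours is that of Wang and Xin \cite{WX}, who removed the sign condition. Their theorem also covers 3D flows and has no loss of derivatives, and we do not pursue these two points. They solve a two-phase viscous free boundary problem and pass to the inviscid limit, which requires tangential and normal estimates uniform in the viscosity.

Our proof is shorter for two reasons. First, we regularize the density and add no viscosity. The approximate flows have no interface, so the only existence result we need is the one for smooth solutions of the Cauchy problem. Since they are inviscid, their normal derivatives are found by solving algebraic equations. Second, in the energy estimate we apply Alinhac's change of unknown \cite{Al} to the velocity alone. One term containing the gradient of the displacement is then left over, and we remove it by integrating by parts tangentially and in time. Neither $\rho$ nor $\nabla q$ is differentiated across the layer, and the interface integrals of \cite{MTT,WX} never arise.

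Several ingredients are borrowed. The use of Lagrangian variables and Cauchy's formula to control the derivative of the flow map along the magnetic field is the key idea of \cite{WX}. A corrector force that preserves the compatibility conditions also appears there. The recovery of normal derivatives from the transversality of $H$ is found in \cite{YM,MTT0,WX}, and the continuity of $\nabla v$ was observed in \cite{MTT0}. Smoothing a jump and propagating only tangential regularity is familiar from vortex patches \cite{Ch}; see also the stratified solutions of \cite{CG}.

In Section \ref{s2} we pass to Lagrangian variables and prove the $L^2$ estimate. In Section \ref{s3} we deduce a uniform estimate for smooth flows. In Section \ref{s4} the compatibility conditions are used to build an approximate solution. In Section \ref{s5} we mollify it, pass to the limit and prove Theorem \ref{t1}.

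\section{Lagrangian formulation and linearized problem}
\label{s2}

\subsection{Lagrangian variables}
\label{s2.1}

Let $X(t,y)=y+\eta(t,y)$, $y\in D$, be a flow map of $v$, so that $\partial_t\eta=v$. Unless stated otherwise, all quantities are now functions of $(t,y)$. We write $\partial=(\partial_1,\partial_2)$ for derivatives in $y$ and keep $\nabla=(\nabla_1,\nabla_2)$ and div for derivatives in $x=X(t,y)$. Repeated indices are summed. With $F=(\partial_jX_i)$ and $J=\det F$ we have $\nabla_i=(F^{-1})_{ji}\partial_j$, that is,
\[
J\nabla=n^1\partial_1+n^2\partial_2,\qquad n^1=(\partial_2X_2,-\partial_2X_1),\quad n^2=(-\partial_1X_2,\partial_1X_1).
\]
Since $\partial_jn^j=0$, the operators $\nabla_i$ are skew-symmetric for the measure $J\,dy$. Note that if $\eta(t,\cdot)\in C^1$ is bounded and $J>0$, then $X(t,\cdot)$ is a diffeomorphism of $D$, because its lift to $\mathbb{R}^2$ is a proper local diffeomorphism.

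We allow a force $f(t,y)$ in the momentum equation. For $u=(p,v,H)$ the first three equations in \eqref{mhd} become
\begin{equation}
A_0\partial_tu+A_i\nabla_iu=(0,f,0),
\label{sym}
\end{equation}
where $A_0={\rm diag}\,(1/(\gamma p),\rho,\rho,1,1)$ and the symmetric matrices $A_i=A_i(H)$ act on $u'=(p',v',H')$ by
\[
A_i\nabla_iu'=\bigl(\div v',\ \ \nabla p'+H_k\nabla H'_k-(H\cdot\nabla)H',\ \ H\,\div v'-(H\cdot\nabla)v'\bigr).
\]
From $\partial_tF_{ij}=(\nabla_kv_i)F_{kj}$ and $\partial_tJ=J\,\div v$ we see that the equations for $p$, $S$ and $H$ say exactly that $pJ^\gamma$, $\rho J$ and $JF^{-1}H$ do not depend on $t$. Denoting these three functions by $\varpi(y)$, $\varrho(y)$ and $b(y)$, we get
\begin{equation}
p=\varpi J^{-\gamma},\qquad \rho=\varrho J^{-1},\qquad JH=\partial_bX,\qquad\mbox{where }\partial_b=b_j\partial_j.
\label{cauchy}
\end{equation}
The last relation is Cauchy's formula. It implies
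\begin{equation}
H\cdot n^j=b_j,\qquad J\,H\cdot\nabla=\partial_b,\qquad J\,\div H=\partial_jb_j.
\label{Hb}
\end{equation}
Thus, for given {\it coefficients} $(\varrho,\varpi,b)$, the MHD system is equivalent to the single equation
\begin{equation}
\mathcal{N}(\eta):=\rho\,\partial_t^2\eta+\nabla q-(H\cdot\nabla)H=f,
\label{N}
\end{equation}
in which $p$, $\rho$ and $H$ are defined by \eqref{cauchy}.

Let $\Sigma=\{y_1=0\}$, $D^\pm=\{\pm y_1>0\}$ and $D_\delta=\{|y_1|\leq\delta\}$. For the data of Theorem \ref{t1} we start the flow from
\[
X_0(y)=(y_1+\chi(y_1)\varphi_0(y_2),\,y_2).
\]
The initial value of $U$ in $D^\pm$ is then $U_0^\pm(\pm y_1,y_2)$, and this determines the coefficients. Since $[p]=[H_\tau]=[H_N]=0$ at $t=0$, the functions $\varpi$ and $b$ are Lipschitz in $D$, and {\it only $\varrho$ jumps}. On $\Sigma$ we have $b_1=H_N|_{t=0}$, so $|b_1|\geq\kappa/2$ in some strip $D_\delta$.

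The following lemma translates the boundary conditions. Brackets now denote differences of traces on $\Sigma$.

\begin{lemma}
\label{ljump}
Let $X^\pm$ be $C^1$ maps on $I\times\overline{D^\pm}$, where $I$ is a compact time interval, with $J^\pm>0$. Define $p^\pm$ and $H^\pm$ by \eqref{cauchy} with the above coefficients. Then there is a constant $C$ such that
\[
\bigl|[\partial_1X]\bigr|\leq C\Bigl(\bigl|[\partial_2X]\bigr|+\bigl|[p]\bigr|+\bigl|[H]\cdot\partial_2X^+\bigr|\Bigr)\qquad\mbox{on }I\times\Sigma.
\]
\end{lemma}

\begin{proof}
By \eqref{Hb}, $[H]\cdot n^{1+}=-H^-\cdot[n^1]$. The vectors $n^{1+}$ and $\partial_2X^+$ are orthogonal and nonzero, so the right-hand side controls $[H]$. It controls $[J]$ because $J=(\varpi/p)^{1/\gamma}$. It remains to use $b_1\partial_1X=JH-b_2\partial_2X$.
\end{proof}

\subsection{The basic state}

Let $\sigma=\tanh y_1$. We use the commuting {\it conormal} vector fields
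\[
Z_0=\partial_t,\qquad Z_1=\sigma\partial_1,\qquad Z_2=\partial_2,
\]
and, at a fixed time, the norms
\[
\|h\|_k=\sum_{|\alpha|\leq k}\|Z^\alpha h\|_{L^2(D)},\qquad |h|_k=\sum_{|\alpha|\leq k}\|Z^\alpha h\|_{L^\infty(D)}.
\]
These norms allow $h$ to jump across $\Sigma$.

A {\it basic state} on $[0,T]\times D$ consists of coefficients $(\varrho,\varpi,b)$, a map $X$ and two vector-functions $G_k=(G_k^p,G_k^v,G_k^H)$, $k=1,2$, which play the role of $\nabla_ku$. We define $p$, $\rho$, $H$ by \eqref{cauchy} and assume that, for some positive constants $K$ and $\delta$,
\begin{gather}
\varrho,\ \varpi\geq 1/K\quad\mbox{in }D,\qquad |b_1|\geq 1/K\quad\mbox{in }D_\delta,
\label{B1}\\
J\geq 1/K,\qquad |\varrho|_0+|G|_1\leq K,\qquad \|(F,\varpi,b,G^v)\|_{W^{1,\infty}([0,T]\times D)}\leq K.
\label{B2}
\end{gather}
Then $p$ and $H$ are Lipschitz and $\partial_t\rho$ is bounded. Nothing is assumed about the $\partial_1$-derivatives of $\varrho$, $G^p$ and $G^H$ at $\Sigma$.

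Fix $\theta(y_1)\in C_0^\infty(-\delta,\delta)$ equal to 1 near the origin. Then
\[
\partial_1=\frac{\theta}{b_1}\,\partial_b+\frac{1-\theta}{\sigma}\,Z_1-\frac{\theta b_2}{b_1}\,Z_2.
\]
Hence the gradient splits into a derivative along the magnetic field and a conormal part:
\begin{equation}
\nabla_i=\nu_i\partial_b+\mathcal{T}_i,\qquad \mathcal{T}_i=\tau_{i1}Z_1+\tau_{i2}Z_2,
\label{split}
\end{equation}
where $\nu_i$ and $\tau_{ij}$ are bounded in $W^{1,\infty}([0,T]\times D)$ in terms of $K$ and $\delta$.

\subsection{The linearized equations}

A variation $\xi$ of the map $X$ changes $\nabla_i$ by $-(\nabla_i\xi_k)\nabla_k$ to first order. Up to lower-order terms, the linearization of \eqref{sym} is therefore
\begin{equation}
A_0\partial_tu'+A_i\bigl(\nabla_iu'-(\nabla_i\xi_k)G_k\bigr)=R,\qquad \partial_t\xi=v'.
\label{lin}
\end{equation}

\begin{proposition}
\label{plin}
Let the basic state satisfy \eqref{B1} and \eqref{B2}. Then every solution $(\xi,u')\in H^1([0,T]\times D)$ of \eqref{lin} obeys the estimate
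\begin{equation}
\|(\xi,u')(t)\|_0^2\leq C\Bigl\{\|(\xi,u')(0)\|_0^2+\int_0^t\bigl(\|R\|_0^2+\|\partial_b\xi\|_0^2\bigr)\,dt'\Bigr\},\qquad t\in[0,T],
\label{L2}
\end{equation}
where $C$ depends only on $\gamma$, $K$, $\delta$ and an upper bound for $T$.
\end{proposition}

\begin{proof}
Let $\Lambda(t)=\|(\xi,u',R,\partial_b\xi)\|_0$. We write $h\equiv\tilde h$ if $\|h-\tilde h\|_0\leq C\Lambda$. Put
\[
w=v'-\xi_kG_k^v,\qquad W=(p',w,H'),\qquad g_k=G_k^p+H\cdot G_k^H.
\]
As $G^v$ is Lipschitz, $\partial_tv'\equiv\partial_tw$ and $\nabla_iv'-(\nabla_i\xi_k)G_k^v\equiv\nabla_iw$. Also, $(H\cdot\nabla)\xi\equiv 0$ by \eqref{Hb}. Thus \eqref{lin} gives
\begin{equation}
A_0\partial_tW+A_i\nabla_iW\equiv(0,\ g_k\nabla\xi_k,\ 0).
\label{W}
\end{equation}
Multiplying by $JW$ and integrating over $D$, we find
\begin{equation}
\frac12\,\frac{d}{dt}\int_DJA_0W\cdot W\,dy=\int_DJ\,w_i\,g\cdot\nabla_i\xi\,dy+O(\Lambda^2).
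\label{en}
\end{equation}
We insert \eqref{split} in the last integral. The part with $\partial_b\xi$ is $O(\Lambda^2)$. In the other part we may integrate by parts, since $|g|_1\leq C$:
\begin{equation}
\int_DJ\,w_i\,g\cdot\nabla_i\xi\,dy=-\int_DJ\,(g\cdot\xi)\,\mathcal{T}_iw_i\,dy+O(\Lambda^2).
\label{ibp}
\end{equation}
By \eqref{split} again, $\mathcal{T}_iw_i=\div w-\nu\cdot\partial_bw$. The first and last equations in \eqref{W} express both terms through time derivatives:
\[
\div w\equiv-\frac{\partial_tp'}{\gamma p},\qquad \partial_bw\equiv J\Bigl(\partial_tH'-\frac{\partial_tp'}{\gamma p}\,H\Bigr).
\]
Hence $\mathcal{T}_iw_i\equiv\ell\cdot\partial_tW$ for a vector $\ell$ with $|\ell|_1\leq C$. Because $\partial_t\xi=v'\equiv 0$, the right-hand side of \eqref{ibp} equals
\[
-\frac{d}{dt}\int_DJ\,(g\cdot\xi)(\ell\cdot W)\,dy+O(\Lambda^2).
\]
Consider
\[
\mathcal{E}=\int_DJ\Bigl(\frac12A_0W\cdot W+(g\cdot\xi)(\ell\cdot W)\Bigr)dy+C_1\|\xi\|_0^2.
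\]
For a large constant $C_1$, Young's inequality shows that $\mathcal{E}$ is equivalent to $\|(\xi,W)\|_0^2$, and so to $\|(\xi,u')\|_0^2$. By \eqref{en} and what followed it, $d\mathcal{E}/dt\leq C\Lambda^2$. Gronwall's lemma gives \eqref{L2}.
\end{proof}

\section{Uniform estimate for smooth flows}
\label{s3}

\subsection{Statement of the estimate}

With $\eta$ we associate, through \eqref{cauchy}, the vector
\[
V=(\eta,\ p-\bar p,\ v,\ H).
\]
In this section the data for \eqref{N} are {\it smooth}. This means that $\varrho$ and all its derivatives are bounded, that $\varpi-\bar p$, $b$, $\eta(0)$ and $\partial_t\eta(0)$ belong to $H^\infty(D)$, that $\inf J(0)>0$, and that $f\in C^\infty([0,T_1];H^\infty(D))$. The higher time derivatives of $\eta$ at $t=0$ are determined recursively by \eqref{N}.

\begin{theorem}
\label{tunif}
Let $s\geq 7$ be an integer. Suppose that smooth data satisfy \eqref{B1} and
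\begin{gather}
|(\varrho,\varpi,b,\partial\varpi,\partial b,f)|_s+\|(b,f)\|_s\leq K\qquad\mbox{for }t\in[0,T_1],
\label{D1}\\
\|V\|_s+|V|_{s-3}+|1/p|_0\leq K\qquad\mbox{at }t=0.
\label{D2}
\end{gather}
Then there are $T\in(0,T_1)$ and $C$, depending only on $K$, $\delta$, $s$, $T_1$, $\gamma$ and $\bar p$, such that \eqref{N} has a solution $\eta\in C^\infty([0,T];H^\infty(D))$ with these data, and
\begin{equation}
\|V\|_s+|V|_{s-2}+|(1/p,\ \partial V,\ \partial^2\eta)|_0\leq C\qquad\mbox{for }t\in[0,T].
\label{unif}
\end{equation}
\end{theorem}

The point is that $T$ and $C$ do not depend on the size of $\partial_1\varrho$. In the next two subsections we consider a smooth solution on an interval $[0,T']\subset[0,T_1]$ on which
\begin{equation}
|V|_{s-3}+|1/p|_0\leq 2K,
\label{boot}
\end{equation}
and we prove \eqref{unif} there. Constants $C$ depend only on the quantities listed in the theorem. We always express $J=(\varpi/p)^{1/\gamma}$ and $\rho=\varrho\,(p/\varpi)^{1/\gamma}$ through the pressure. By \eqref{boot}, the functions $p$, $J$ and $\rho$ lie between $1/C$ and $C$.

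We say that $Z^\beta V$ has {\it order} $|\beta|$ and that $Z^\beta\partial V$ has order $|\beta|+1$. The identity $\partial_1Z_1=(Z_1+\sigma')\partial_1$ shows that
\begin{equation}
\partial_1Z^\alpha=Z^\alpha\partial_1+\sum_{|\beta|<|\alpha|}c_{\alpha\beta}(y_1)Z^\beta\partial_1
\label{comm}
\end{equation}
with bounded functions $c_{\alpha\beta}$.

\subsection{Estimation of normal derivatives through conormal ones}

\begin{lemma}
\label{lnorm}
In the strip $D_\delta$ one has
\begin{equation}
\partial_1V=\mathcal{F}(\varrho,\varpi,b,\partial b,f,\,V,\partial_tV,\partial_2V),
\label{normal}
\end{equation}
where $\mathcal{F}$ is a fixed smooth function whose arguments stay in a compact subset of its domain determined by $K$. Moreover,
\begin{equation}
|\partial V|_{s-4}+|(\partial^2\eta,\partial^2v)|_0\leq C,\qquad \|\partial V\|_{s-1}\leq C(1+\|V\|_s).
\label{nest}
\end{equation}
\end{lemma}

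\begin{proof}
Cauchy's formula and its time derivative give $\partial_1\eta$ and $\partial_1v$:
\begin{equation}
b_1\partial_1\eta=JH-b-b_2\partial_2\eta,\qquad b_1\partial_1v=\partial_t(JH)-b_2\partial_2v.
\label{n1}
\end{equation}
In particular, $n^1$ and $n^2$ are smooth functions of the arguments listed in \eqref{normal}. Next, \eqref{Hb} and \eqref{N} read
\begin{align*}
n^1\cdot\partial_1H&=\partial_jb_j-n^2\cdot\partial_2H,\\
n^1\partial_1q-b_1\partial_1H&=Jf-\varrho\,\partial_tv-n^2\partial_2q+b_2\partial_2H.
\end{align*}
In $D_\delta$ we have $|n^1|\geq 1/C$, because $H\cdot n^1=b_1$. Taking the scalar product of the second equation with $n^1$ and using the first, we find $\partial_1q$. The second equation then gives $\partial_1H$, and $\partial_1p=\partial_1q-H\cdot\partial_1H$. This proves \eqref{normal}.

Outside $D_\delta$ the estimates \eqref{nest} are immediate, as $\partial_1=\sigma^{-1}Z_1$. Inside $D_\delta$, which has finite measure, we apply $Z^\beta$ with $|\beta|\leq s-1$ to \eqref{normal}. Each resulting term is a bounded function times a product of conormal derivatives of $V$ of order at most $|\beta|+1$. If $|\beta|\leq s-4$, all the factors are bounded by \eqref{boot}. In general, any two factors have total order at most $s+1<2(s-2)$. So at most one factor has order above $s-3$, and we estimate that one in $L^2$. Finally, applying $\partial_1$ to \eqref{n1} and using $|\partial V|_1\leq C$, we bound $\partial_1^2\eta$ and $\partial_1^2v$.
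\end{proof}

\subsection{Estimation of conormal derivatives}

By Lemma \ref{lnorm}, the solution together with $G_k=\nabla_ku$ is a basic state satisfying \eqref{B2}, with $C$ in place of $K$. Let $1\leq|\alpha|\leq s$, $\xi=Z^\alpha\eta$ and $u'=Z^\alpha u$.

Call a term {\it harmless} if it is a function bounded by $C$ times a nonempty product of factors $Z^\beta V$ and $Z^\beta\partial V$, each of order at most $s$, any two of which have total order at most $s+2$. Since $s+2<2(s-2)$, at most one factor has order above $s-3$. By \eqref{boot} and \eqref{nest}, the $L^2$ norm of a harmless term is at most $C(1+\|V\|_s)$.

Apply $Z^\alpha$ to \eqref{sym} and expand by the Leibniz and chain rules, using $Z(F^{-1})=-F^{-1}(ZF)F^{-1}$. All the terms on the left are harmless except those with a factor of order $|\alpha|+1$, which are
\[
A_0\partial_tZ^\alpha u+A_i(F^{-1})_{ji}Z^\alpha\partial_ju-A_i\bigl(F^{-1}(Z^\alpha F)F^{-1}\bigr)_{ji}\,\partial_ju.
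\]
By \eqref{comm}, this expression differs from the left-hand side of \eqref{lin} by harmless terms. Thus $(\xi,u')$ solves \eqref{lin}, and $R-(0,Z^\alpha f,0)$ is a sum of harmless terms. In the same way, applying $Z^\alpha$ to $\partial_b\eta=(\varpi/p)^{1/\gamma}H-b$ shows that $\partial_b\xi+Z^\alpha b$ is a sum of harmless terms. Therefore
\[
\|R\|_0+\|\partial_b\xi\|_0\leq C(1+\|V\|_s).
\]
We sum \eqref{L2} over $\alpha$ and use $\frac{d}{dt}\|V\|_0^2\leq 2\|V\|_1^2$ for $\alpha=0$. The result is
\[
\|V(t)\|_s^2\leq C+C\int_0^t\|V\|_s^2\,dt',
\]
so $\|V\|_s\leq C$ by Gronwall's lemma. The one-dimensional Sobolev inequality, used in each variable, gives $|h|_0\leq C\sum_{i,j\leq1}\|\partial_1^i\partial_2^jh\|_0$. With \eqref{comm} and \eqref{nest} it yields
\[
|V|_{s-2}\leq C\bigl(\|V\|_{s-1}+\|\partial_1V\|_{s-1}\bigr)\leq C.
\]
We have shown that \eqref{boot} implies \eqref{unif} on $[0,T']$.

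\subsection{Proof of Theorem \ref{tunif}}

We recall the classical result on the Cauchy problem; see \cite{Ka}, \cite[Chapter 2]{Ma} and, for coefficients depending on $(t,x)$, \cite[Section 5.1]{Me}. It is usually stated in the whole space, and the proof is the same when one variable is periodic.

\begin{theorem}[\cite{Ka,Ma,Me}]
\label{tcl}
Consider on $D$ the system $\mathcal{A}_0\partial_t\mathcal{U}+\mathcal{A}_j\partial_{x_j}\mathcal{U}=\mathcal{G}$, with symmetric matrices $\mathcal{A}_0>0$, $\mathcal{A}_1$, $\mathcal{A}_2$. Let these matrices, $\mathcal{A}_0^{-1}$ and $\mathcal{G}$ be smooth functions of $(t,x,\mathcal{U})$, bounded with all their derivatives when $\mathcal{U}$ is bounded, and let $\mathcal{G}(t,\cdot,0)$ be smooth in $t$ with values in $H^\infty(D)$. For initial data in $H^k(D)$, $k\geq3$, there is a unique solution in $\bigcap_{j\leq k}C^j_tH^{k-j}(D)$ for small $|t|$. It can be continued in this class as long as it stays bounded in $W^{1,\infty}(D)$.
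\end{theorem}

When applying this theorem to MHD, we take $\log(p/\bar p)$ as an unknown instead of $p$ and multiply the first equation by $p$. This preserves the symmetry.

Consider, in the Eulerian variables, the first three equations of \eqref{mhd} with the force $f(t,Y)$, where
\[
\frac{{\rm d}Y}{{\rm d}t}=0,\qquad Y(0,\cdot)=X(0,\cdot)^{-1},\qquad \rho=\varrho(Y)\bigl(p/\varpi(Y)\bigr)^{1/\gamma}.
\]
The initial values of $p$, $v$, $H$ are the Lagrangian ones composed with $Y(0,\cdot)$. Theorem \ref{tcl} applies, for every $k$, to $\mathcal{U}=(\log(p/\bar p),v,H,Y-x)$. The flow $X$ of $v$ is the inverse of $Y$, and by Section \ref{s2.1} it gives a smooth solution of \eqref{N}.

As long as \eqref{boot} holds, so does \eqref{unif}, and integration in time gives
\[
|V|_{s-3}+|1/p|_0\leq K+C_2t
\]
with a constant $C_2$ of the same kind as $C$. Choose $T<\min\{T_1,K/C_2\}$. By continuity, \eqref{boot} and \eqref{unif} hold on the part of $[0,T]$ where the solution exists. They bound $\mathcal{U}$ in $W^{1,\infty}(D)$, since $\nabla_i=(F^{-1})_{ji}\partial_j$ and $Y-x=-\eta\circ Y$. Hence the solution exists on all of $[0,T]$. \qed

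\section{Compatibility conditions and approximate solution}
\label{s4}

\subsection{The compatibility conditions}

Equations \eqref{P1} can be solved for $\partial_tU^\pm$. Differentiating them and the condition $\partial_t\varphi=v_N^+$ formally in time, one computes $\partial_t^jU^\pm|_{t=0}$ and $\partial_t^j\varphi|_{t=0}$ recursively from the initial data.

\begin{definition}[\cite{MTT}]
\label{d1}
The data \eqref{P3} are compatible up to order $\mu$ if, with these values, $\partial_t^j[p]$, $\partial_t^j[v]$ and $\partial_t^j[H_\tau]$ vanish at $t=0$ for $j=0,\ldots,\mu$.
\end{definition}

\subsection{Construction of the approximate solution}

From now on the data are those of Theorem \ref{t1}, and $s=m+2$. We write $h\in\mathcal{C}^k$ if $h$ is of class $C^k$ on each of the sets $[-T_1,T_1]\times\overline{D^\pm}$ and its derivatives of order at most $k$ are bounded in $L^2(D^\pm)\cap L^\infty(D^\pm)$, uniformly in $t$. By Sobolev's embedding, $X_0\in C^{s+5}$, and the functions $\varpi-\bar p$, $b$ and $\varrho-\rho(\bar p,\bar S^\pm)$ belong to $\mathcal{C}^{s+1}$.

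\begin{lemma}
\label{lapp}
For some $T_1>0$ there is $\eta^a\in\mathcal{C}^{s+2}$ with the following properties.
\begin{itemize}
\item[\rm a)] $\eta^a\in C^1([-T_1,T_1]\times D)$ and $\inf\det(I+\partial\eta^a)>0$.
\item[\rm b)] At $t=0$, the map $y+\eta^a$ equals $X_0$, and $\partial_t\eta^a$ is the initial velocity.
\item[\rm c)] The function $r$, equal to $\mathcal{N}(\eta^a)$ for $t\geq0$ and to zero for $t<0$, belongs to $\mathcal{C}^s$.
\end{itemize}
\end{lemma}

\begin{proof}
For each sign, extend the initial value of $(\log(p/\bar p),v,H,S-\bar S^\pm)$ from $D^\pm$ to a function in $H^{s+5}(D)$, and compose it with $X_0^{-1}$. Theorem \ref{tcl} gives two Eulerian solutions $U_*^\pm$ of \eqref{mhd}, each defined on all of $[-T_1,T_1]\times D$. The derivatives of $U_*^\pm-\bar U^\pm$ up to order $s+3$ are continuous and bounded in $L^2\cap L^\infty$. Let $X^\pm=y+\eta^\pm$ be the flows of $v_*^\pm$ starting from $X_0$. Then $\eta^\pm\in\mathcal{C}^{s+3}$, and $\mathcal{N}(\eta^\pm)=0$ in $D^\pm$. We show that these two flows match on $\Sigma$ to high order at $t=0$.

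Write $h\sim0$ if $h=o(|t|^{s+2})$ uniformly as $t\to0$. For $h\in C^{s+2}([-T_1,T_1]\times\mathbb{T})$ this means that $\partial_t^jh|_{t=0}=0$ for $j\leq s+2$.

For small $T_1$, the curve $X^+(t,\Sigma)$ is the graph of a function $\varphi_*\in C^{s+3}$ with $\partial_t\varphi_*=v_{*N}^+$. After straightening by means of $\varphi_*$, the functions $U_*^\pm$ satisfy \eqref{P1} and \eqref{P3}. So their time derivatives at $t=0$, and those of $\varphi_*$, are the ones in Definition \ref{d1}. It follows that, at the points $X^+(t,y)$ with $y\in\Sigma$,
\begin{equation}
p_*^+-p_*^-\sim0,\qquad v_*^+-v_*^-\sim0,\qquad (H_*^+-H_*^-)\cdot\partial_2X^+\sim0.
\label{match}
\end{equation}
On $\Sigma$ we have $[X]|_{t=0}=0$ and
\[
\bigl|\partial_t[X]\bigr|\leq\bigl|(v_*^+-v_*^-)(t,X^+)\bigr|+C\bigl|[X]\bigr|.
\]
Hence $[X]\sim0$ by Gronwall's lemma. Differentiating the Taylor coefficients of $[X]$ in $y_2$, we get $[\partial_2X]\sim0$. Since $U_*^-$ is Lipschitz, \eqref{match} now gives $[p]\sim0$ and $[H]\cdot\partial_2X^+\sim0$ for the Lagrangian values. By Lemma \ref{ljump}, $[\partial_1X]\sim0$.

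Consequently the function
\[
e=\theta(y_1)\bigl([X]+y_1[\partial_1X]\bigr)\in\mathcal{C}^{s+2}
\]
vanishes at $t=0$ together with all its derivatives of order at most $s+2$. Put $\eta^a=\eta^+$ in $D^+$ and $\eta^a=\eta^-+e$ in $D^-$. Then $[\eta^a]=[\partial_1\eta^a]=0$, so a) holds after decreasing $T_1$, and b) is clear. At $t=0$, the derivatives of $\mathcal{N}(\eta^a)\in\mathcal{C}^s$ of order at most $s$ coincide with those of $\mathcal{N}(\eta^\pm)=0$. This gives c).
\end{proof}

\section{Smoothing and passage to the limit}
\label{s5}

\subsection{The smoothed problems}

Let $M_\ve$ be the convolution in $(t,y)$ with $\ve^{-3}\phi(t/\ve,y/\ve)$, where $\phi\geq0$ is smooth, has integral 1 and is supported in $\{t>0,\ t^2+|y|^2<1\}$. With this choice, $M_\ve r=0$ for $t\leq0$.

\begin{lemma}
\label{lmol}
If $h\in\mathcal{C}^s$, then $\|M_\ve h\|_s+|M_\ve h|_s$ is bounded uniformly for $t\in[0,T_1]$ and small $\ve$. The bound on $|M_\ve h|_s$ also holds if $h$ is constant in each of $D^\pm$.
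\end{lemma}

\begin{proof}
The operator $Z^\alpha$ is a combination, with bounded coefficients, of the operators $\sigma^j\partial_1^j\partial_t^i\partial_2^l$, $i+j+l\leq|\alpha|$. The derivatives $\partial_t$ and $\partial_2$ commute with $M_\ve$, and so does $\partial_1$ where $|y_1|>\ve$. Where $|y_1|\leq\ve$, we let $\partial_1^j$ act on the kernel. This costs a factor $C\ve^{-j}$, which is compensated by $|\sigma|^j\leq\ve^j$.
\end{proof}

Let $\mathcal{N}_\ve$ be the operator \eqref{N} with the coefficients $M_\ve(\varrho,\varpi,b)$, and let $\eta^a_\ve=M_\ve\eta^a$. We consider the problem
\begin{equation}
\mathcal{N}_\ve(\eta_\ve)=f_\ve:=\mathcal{N}_\ve(\eta_\ve^a)-M_\ve r,\qquad (\eta_\ve,\partial_t\eta_\ve)|_{t=0}=(\eta^a_\ve,\partial_t\eta^a_\ve)|_{t=0},
\label{Pe}
\end{equation}
and check the hypotheses of Theorem \ref{tunif} with $K$ independent of $\ve$.

The functions $b$ and $\partial\eta^a$ are Lipschitz, so their mollifications converge uniformly. Thus, for small $\ve$, condition \eqref{B1} holds, $\det(I+\partial\eta^a_\ve)$ is bounded away from zero, and the data are smooth. As $\varpi$ and $b$ are continuous and $\eta^a\in C^1$, the first derivatives of $\varpi$, $b$ and the derivatives of $\eta^a$ up to order two, taken in the sense of distributions, belong to $\mathcal{C}^s$. Lemma \ref{lmol} applies to all of them.

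Now $\mathcal{N}(\eta)$ is a linear combination of $\partial_t^2\eta$, $\partial^2\eta$, $\partial\varpi$ and $\partial b$, with coefficients that are smooth functions of $(\varrho,\varpi,b,\partial\eta)$. It contains no derivative of $\varrho$. So \eqref{D1} follows from Lemma \ref{lmol} and the chain rule.

Finally, $\eta_\ve^a$ solves the equation in \eqref{Pe} for $t\leq0$. Hence all the time derivatives of $\eta_\ve$ at $t=0$ are those of $\eta_\ve^a$. Since $V$ is a smooth function of $(\eta,\partial_t\eta,\partial\eta,\varpi-\bar p,b)$ vanishing at the origin, \eqref{D2} follows in the same way.

By Theorem \ref{tunif}, the solutions $\eta_\ve$ exist on a common interval $[0,T]$ and satisfy \eqref{unif} uniformly.

\subsection{Convergence and regularity of the limit}

\begin{lemma}
\label{llim}
There is $\eta\in W^{2,\infty}([0,T]\times D)$, with $\inf J>0$ and the same Cauchy data as $\eta^a$, such that $\mathcal{N}(\eta)=0$ in $[0,T]\times D^\pm$ and
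\[
V\in (H^m\cap W^{m,\infty})([0,T]\times D^\pm).
\]
\end{lemma}

\begin{proof}
By \eqref{unif}, the family $\eta_\ve$ is bounded in $W^{2,\infty}([0,T]\times D)$, and away from $\Sigma$ it is locally bounded in $C^{s-2}$. A subsequence converges to some $\eta$ in $C^1_{\rm loc}$, and in $C^2_{\rm loc}$ away from $\Sigma$. The limit has the required Cauchy data and inherits \eqref{unif} and the lower bound for $J$. Away from $\Sigma$ we have $f_\ve\to\mathcal{N}(\eta^a)-r=0$ pointwise for $t\geq0$. Hence $\mathcal{N}(\eta)=0$ there.

Outside $D_\delta$ the asserted regularity is contained in \eqref{unif}, since $m=s-2$. In $D_\delta\setminus\Sigma$ the function $V$ is locally in $H^{m+2}$ with respect to $(t,y)$, hence of class $C^m$. It satisfies \eqref{normal} with $f=0$, and $(\varrho,\varpi,b,\partial b)$ has bounded derivatives up to order $s$ on each side.

We claim that $\partial_1^j\partial_t^i\partial_2^lV$ is bounded in $[0,T]\times(D_\delta\setminus\Sigma)$ for $i+j+l\leq m$. For $j=0$ this follows from \eqref{unif}. For $j\geq1$, apply $\partial_1^{j-1}\partial_t^i\partial_2^l$ to \eqref{normal}. The right-hand side then contains derivatives of $V$ of total order at most $m$ and of order at most $j-1$ in $y_1$. So the claim follows by induction on $j$. As $D_\delta$ has finite measure, these derivatives also belong to $L^2$.
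\end{proof}

\subsection{The proof of Theorem \ref{t1}}

{\it Existence.} Let $\eta$ be given by Lemma \ref{llim}, and let $S$ keep its initial value along the trajectories. The maps $X(t,\cdot)$ are $C^1$ diffeomorphisms of $D$. By Section \ref{s2.1}, $U\circ X^{-1}$ solves \eqref{mhd} on both sides of $\Gamma(t)=X(t,\Sigma)$. The functions $p$, $v$, $H$ are continuous across $\Gamma(t)$ by \eqref{cauchy}, because $\eta\in C^1$ and $\varpi$, $b$ are continuous.

Decrease $T$ so that $\partial_2X_2\geq1/2$ on $\Sigma$. The relation $\varphi(t,X_2)=X_1$ on $\Sigma$ then defines $\varphi\in W^{m,\infty}([0,T]\times\mathbb{T})$, with $\varphi(0,\cdot)=\varphi_0$. Differentiating this relation in $t$ gives $\partial_t\varphi=v_N^+$. After a further decrease of $T$, \eqref{adm} holds. The equation $X(t,y)=(\Phi^\pm(t,x),x_2)$ defines a bi-Lipschitz change of variables between $[0,T]\times D^\pm$ and $[0,T]\times\Omega$, whose derivatives of orders $1,\ldots,m$ are bounded in both directions. Such a change preserves $H^m$. We thus obtain a solution of \eqref{P1}--\eqref{P3} in the required class.

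{\it Uniqueness.} Consider any solution in the class of Theorem \ref{t1}. As $m\geq6$, the functions $U^\pm$ and $\varphi$ are $C^4$ with bounded derivatives. The Eulerian velocity is Lipschitz in $D$, because $[v]=0$. Its flow $X$, started from $X_0$, maps $\Sigma$ onto $\Gamma(t)$ by the last condition in \eqref{P2}. On each side $X$ is $C^4$ up to $\Sigma$ with bounded derivatives, $J$ is bounded away from zero, and \eqref{sym}, \eqref{cauchy} hold with $f=0$. The coefficients depend only on the initial data.

From $[X]=0$, \eqref{P2} and Lemma \ref{ljump} we get $[F]=0$. Hence $[H]=0$ and $[\partial v]=\partial_t[F]=0$. Thus $F$, $u$ and $\nabla v$ are Lipschitz in $[0,T]\times D$, and $|\nabla u|_1$ is bounded.

Let $(X,u)$ and $(\widetilde X,\tilde u)$ come from two solutions with the same data. Put
\[
\xi=X-\widetilde X,\qquad u'=u-\tilde u,\qquad G_k=\widetilde\nabla_k\tilde u.
\]
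Then $u'$ and $\xi=\int_0^tv'\,dt'$ belong to $H^1([0,T]\times D)$ and vanish at $t=0$. Moreover, $X$ and $G$ satisfy \eqref{B2} for some $K$. By the chain rule, $\nabla_i\tilde u=G_i-(\nabla_i\xi_k)G_k$. Subtracting the two systems \eqref{sym}, we therefore obtain exactly \eqref{lin}, with
\[
R=(\widetilde A_0-A_0)\partial_t\tilde u+(\widetilde A_i-A_i)G_i,\qquad \partial_b\xi=JH-\widetilde J\widetilde H.
\]
For both solutions $J=(\varpi/p)^{1/\gamma}$ and $\rho=\varrho/J$, with the same $\varpi$ and $\varrho$. Hence $|R|+|\partial_b\xi|\leq C|u'|$ pointwise. Proposition \ref{plin} and Gronwall's lemma give $\xi=0$ and $u'=0$. The interfaces $X(t,\Sigma)$ and the transported entropies then coincide as well, so the two solutions are equal. \qed

\begin{thebibliography}{99}

\bibitem{Al} {\sc Alinhac, S.}: Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. {\it Comm. Partial Differential Equations} {\bf 14}, 173--230 (1989)

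\bibitem{Ch} {\sc Chemin, J.-Y.}: Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 26}, 517--542 (1993)

\bibitem{CG} {\sc Corli, A., Gu\`es, O.}: Stratified solutions for systems of conservation laws. {\it Trans. Amer. Math. Soc.} {\bf 353}, 2459--2486 (2001)

\bibitem{Ka} {\sc Kato, T.}: The Cauchy problem for quasi-linear symmetric hyperbolic systems. {\it Arch. Ration. Mech. Anal.} {\bf 58}, 181--205 (1975)

\bibitem{Ma} {\sc Majda, A.}: {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, New York, 1984

\bibitem{Me} {\sc M\'etivier, G.}: Smooth solutions of the nonlinear Cauchy problem. Lecture notes, Chapter 5,\\ {\tt www.math.u-bordeaux.fr/\string~gmetivie/NotesPisaChap5.pdf}

\bibitem{MTT0} {\sc Morando, A., Trakhinin, Y., Trebeschi, P.}: Well-posedness of the linearized problem for MHD contact discontinuities. {\it J. Differential Equations} {\bf 258}, 2531--2571 (2015)

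\bibitem{MTT} {\sc Morando, A., Trakhinin, Y., Trebeschi, P.}: Local existence of MHD contact discontinuities. {\it Arch. Ration. Mech. Anal.} {\bf 228}, no.~2 (2018); arXiv:1612.04123

\bibitem{TW} {\sc Trakhinin, Y., Wang, T.}: Nonlinear stability of MHD contact discontinuities with surface tension. {\it Arch. Ration. Mech. Anal.} {\bf 243}, 1091--1149 (2022)

\bibitem{WX} {\sc Wang, Y., Xin, Z.}: Existence of multi-dimensional contact discontinuities for the ideal compressible magnetohydrodynamics. {\it Comm. Pure Appl. Math.} {\bf 77}, 583--629 (2024); arXiv:2112.08580

\bibitem{YM} {\sc Yanagisawa, T., Matsumura, A.}: The fixed boundary value problems for the equations of ideal magneto-hydrodynamics with a perfectly conducting wall condition. {\it Comm. Math. Phys.} {\bf 136}, 119--140 (1991)

\end{thebibliography}

\end{document}
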